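\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb}
\title[The inversion number and the major index]{Sharp central and local limit theorems\\ for the inversion number and the major index\\ on words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks
\begin{document}

\begin{abstract}
Thiel \cite{thiel} proved that the inversion number and the major index are asymptotically jointly normal on words over a fixed alphabet with fixed letter proportions. We remove both restrictions and pass from convergence in distribution to individual probabilities. For arbitrary multisets we give necessary and sufficient conditions for the joint central limit theorem and for the joint local limit theorem, the latter with a uniform error term of optimal order. The two conditions differ. The local theorem appears to be new even for permutations. We also prove Thiel's conjecture that the mixed moments are polynomials, and the local limit conjecture of Canfield, Janson and Zeilberger \cite{canfield}.
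\end{abstract}
\maketitle

\section{Introduction}
Let $A=\{1^{a_1},\dots,d^{a_d}\}$ be a multiset with $N$ elements, and let $S_A$ be the set of its arrangements $w=w_1\cdots w_N$, with the uniform probability. The inversion number $\inv(w)$ counts the pairs $i<j$ with $w_i>w_j$. The major index $\maj(w)$ is the sum of the descents of $w$, the positions $i$ with $w_i>w_{i+1}$. By MacMahon's theorem \cite{macmahon} the two statistics have the same distribution. Its mean and variance are
\[
\mu=\frac{e_2}{2},\qquad \sigma^2=\frac{(N+1)e_2-e_3}{12},
\]
where $e_j$ is the $j$-th elementary symmetric polynomial in $a_1,\dots,a_d$.

For permutations, Baxter and Zeilberger \cite{baxter} proved that $\inv$ and $\maj$ converge, after normalization, to independent normal variables. They record Romik's suggestion that a local limit theorem might be within reach. Swanson \cite{swanson} reproved their result from a generating function of Roselle, and named the local limit theorem as his goal. We know of no proof of it.

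For words, much is known about one statistic at a time. Canfield, Janson and Zeilberger \cite{canfield} show that $\inv$ is asymptotically normal exactly when $N-\max_ja_j\to\infty$. They conjecture a uniform local limit theorem, and prove it when $\max_ja_j$ is at most a small exponential in $N-\max_ja_j$. Conger and Viswanath \cite{conger} give rates of convergence, F\'eray \cite{feray} treats general pattern counts, and Th\"ale and Tuchel \cite{thaele} prove mod-$\phi$ convergence. On the pair $(\inv,\maj)$, the strongest result we know is that of Thiel \cite{thiel}: it has a bivariate normal limit when $d$ is fixed and $a_j=m_ja$ with $a\to\infty$.

So for which multisets is the pair asymptotically normal, and for which does the normal density count the words with given $\inv$ and $\maj$? We answer both questions.

\section{The Main Result}
Let $m$ be a letter of largest multiplicity $M$. Call the letters below $m$ \emph{small}, those above $m$ \emph{large}, and both kinds \emph{rare}. Let $A$ have $k_-$ small and $k_+$ large elements, and put
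\[
k=k_-+k_+=N-M,\qquad k_0=\min(k_-,k_+),\qquad \kappa=k_0+\frac{k^2}{N}.
\]
The variables $U=\maj+\inv-e_2$ and $V=\maj-\inv$ are centred and uncorrelated. We shall see that their variances are
\begin{equation}\label{var}
\sigma_U^2=\frac13\Big(e_3+\sum_{i<j}a_ia_j(a_j+2)\Big),\qquad
\sigma_V^2=\frac13\Big(e_3+\sum_{i<j}a_ia_j(a_i-1)\Big).
\end{equation}
Hence the correlation of $\inv$ and $\maj$ is exactly
\[
\rho=\frac{1}{12\sigma^2}\sum_{i<j}a_ia_j(a_j-a_i+3).
\]
In Theorems \ref{clt} and \ref{llt} we assume $k\ge2$, so that $\sigma_U\sigma_V>0$. Limits are along arbitrary sequences of multisets, and $d$ may vary.

\begin{theorem}\label{clt}
\textup{(a)} If $k\to\infty$ and $\rho\to\rho_0\in[-1,1]$, then $(\frac{\inv-\mu}{\sigma},\frac{\maj-\mu}{\sigma})$ tends to the centred bivariate normal distribution with unit variances and correlation $\rho_0$.

\textup{(b)} The pair $(U/\sigma_U,V/\sigma_V)$ tends to the standard bivariate normal distribution if and only if $\kappa\to\infty$.
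\end{theorem}

Part (a) contains Thiel's theorem, and the condition $k\to\infty$ is necessary already for $\inv$ alone. Part (b) remains informative when $\rho\to\pm1$.

For $u,v\in\mathbb Z$ put $z=(\frac{u+v-e_2}{\sigma_U},\frac{v-u}{\sigma_V})$. The error of the local normal approximation is
\[
\Delta=\sup_{u,v\in\mathbb Z}\Big|\pi\sigma_U\sigma_V\Pr(\inv=u,\ \maj=v)-e^{-|z|^2/2}\Big|.
\]
One might expect that $\Delta\to0$ whenever $\kappa\to\infty$. This is false, and the following quantity measures the only obstruction. If $k_0>0$, let $\varepsilon=0$. If $k_0=0$, let
\[
\varepsilon=\frac{k\sqrt N}{1+\sigma'}\,e^{-\lambda},\qquad \lambda=\frac{1}{2N}\Big(k^2+\sum_{j\ne m}a_j^2\Big),
\]
where $\sigma'$ is the standard deviation of $\inv$ for the multiset of rare letters.

\begin{theorem}\label{llt}
There are absolute constants $c,C>0$ such that every multiset with $\kappa\ge C$ satisfies
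\[
c\,\varepsilon-C\kappa^{-1/2}\le\Delta\le C\varepsilon+C\kappa^{-1/2}.
\]
Moreover, $\Delta\to0$ if and only if $\kappa\to\infty$ and $\varepsilon\to0$.
\end{theorem}

The order $\kappa^{-1/2}$ cannot be improved in general, while for permutations the error is $O(1/N)$; see Section 4. The proof also settles the conjecture of Canfield, Janson and Zeilberger \cite[Conjecture 1.4]{canfield}.

\begin{theorem}\label{cjz}
Uniformly over all multisets with $k\ge1$ and all integers $u$,
\[
\Pr(\inv=u)=\frac{1}{\sqrt{2\pi}\,\sigma}\Big(e^{-(u-\mu)^2/(2\sigma^2)}+O(1/k)\Big).
\]
\end{theorem}

\section{Proof}
We apply Fourier inversion to $\Phi(s,t)=\E\,e^{\ii(s\,\inv+t\,\maj)}$. Near the origin we control $\log\Phi$ by the last-letter recurrence of \cite{baxter,thiel}, with a norm modelled on cluster expansions \cite{kotecky}. Elsewhere we condition so that the word splits into independent windows, a standard device in local limit theorems \cite{dobrushin}.

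Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\|\theta\|$ for the distance from $\theta$ to $2\pi\mathbb Z$, and $[P]$ for the indicator of $P$. We regard $A$ as a set $X$ of $N$ distinguishable \emph{tokens}, compared by their letters.

From \cite[Lemmas 3.1, 4.1 and 4.4]{canfield} we take the following bounds, valid for every multiset:
\begin{equation}\label{mah}
\sigma^2\asymp N^2k,\qquad |\E\,e^{\ii\theta\,\inv}|\le\exp\big(-ck\min(1,N^2\theta^2)\big)\quad(|\theta|\le\pi).
\end{equation}
We also use that a hypergeometric variable $H$ is distributed as a sum of independent Bernoulli variables \cite{vatutin}. It therefore obeys the Chernoff bounds, and $|\E\,e^{\ii\theta H}|\le\exp(-c\|\theta\|^2\Var H)$.

\medskip
We begin near the origin. For $S\subseteq X$ and a letter $i$, let
\[
G_i(S)=\E\exp\big(s\,\inv(w)+t\,\maj(wi)\big),\qquad \Psi(S)=\log G_d(S),
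\]
where $w$ is a random arrangement of $S$. These are power series in $s$ and $t$, and $\Psi(X)$ is the cumulant generating function of $(\inv,\maj)$. Every function $f$ on the subsets of $X$ has a unique expansion $f(S)=\sum_{J\subseteq S}\hat f(J)$.

\begin{lemma}\label{poly}
\textup{(a)} For fixed $d$, each joint cumulant of order $r$ of $\inv$ and $\maj$ is a polynomial in $a_1,\dots,a_d$ of degree at most $r+1$. The mixed moments conditional on the last letter are also polynomials.

\textup{(b)} For complex $|s|,|t|<1/(100N)$, each $\Psi(S)$ is analytic, and
\[
\sum_{j\ge0}2^j\binom Nj\max_{|J|=j+1}|\hat\Psi(J)|\le\frac1{10}.
\]
\end{lemma}

\begin{proof}
Let $n=|S|$, and let $b_x(S)$ count the tokens of $S$ greater than $x$. Removing the last token gives
\[
nG_i(S)=\sum_{x\in S}e^{sb_x(S)+tn[x>i]}\,G_x(S\setminus x).
\]
Write $G_i=e^{\Psi}(1+R_i)$. Define the following functions of $S$, none of which depends on whether $x\in S$:
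\begin{gather*}
D_x(S)=\Psi(S\cup x)-\Psi(S\setminus x),\qquad Q_x(S)=e^{sb_x(S)}\big(1+R_x(S\setminus x)\big)e^{-D_x(S)},\\
H_x=Q_x-1+D_x=\big(e^{sb_x}(1+R_x(\,\cdot\setminus x))-1\big)e^{-D_x}+\big(e^{-D_x}-1+D_x\big).
\end{gather*}
The recurrence for $i=d$ says that $\sum_{x\in S}(Q_x-1)=0$, that is, $\sum_{x\in S}D_x=\sum_{x\in S}H_x$. If $h_x$ does not depend on whether $x\in S$, then $\sum_{x\in S}h_x(S)$ has coefficient $\sum_{x\in J}\hat h_x(J\setminus x)$ at $J$. Also $\hat D_x(J)=\hat\Psi(J\cup x)$ for $x\notin J$. So the recurrence yields
\begin{equation}\label{system}
R_i(S)=\frac{e^{tn}-1}{n}\sum_{x\in S,\ x>i}Q_x(S),\qquad
\hat\Psi(J)=\frac1{|J|}\sum_{x\in J}\hat H_x(J\setminus x).
\end{equation}
Neither $R_i$ nor $D_x$ has a constant term in $s,t$. Thus \eqref{system} expresses the terms of order $r$ of the $R_i$, and then those of the $D_x$, through terms already known.

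(a) Say that $f$ has degree at most $j$ if $\hat f(J)=0$ for $|J|>j$. Since $\widehat{fg}(J)=\sum_{J_1\cup J_2=J}\hat f(J_1)\hat g(J_2)$, degrees are subadditive under products. The functions $n$ and $b_x$ have degree at most $1$, and summing over $x\in S$ raises the degree by at most $1$. By induction from \eqref{system}, the terms of order $r$ have degree at most $r$ in $R_i$, $H_x$ and $D_x$, and at most $r+1$ in $\Psi$.

By M\"obius inversion, $\hat\Psi(J)$ and $\hat R_i(J)$ depend only on the multiplicities $(j_1,\dots,j_d)$ of the letters in $J$. There are $\prod_l\binom{a_l}{j_l}$ sets with these multiplicities. So the coefficients of $\Psi(X)$ and $G_i(X)$ are polynomials, with the stated degree bound for $\Psi(X)$. Conditional on the last token being $x$, the moment generating function is $e^{sb_x(X)}G_x(X\setminus x)$. This proves (a).

(b) For a family $F$ of functions put
\[
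\nu(F)=\sum_{j\ge0}2^j\binom Nj\max_{f\in F,\ |J|=j}|\hat f(J)|.
\]
This is subadditive, and the product formula above shows that it is submultiplicative. We have $\nu(n)\le2N$ and $\nu((b_x)_x)\le2N$. Replacing $f$ by $f(\,\cdot\setminus x)$ does not increase $\nu$. The summation in the first equation of \eqref{system} multiplies $\nu$ by at most $2N$, because $j\binom Nj\le N\binom N{j-1}$.

Fix $|s|,|t|\le1/(100N)$. For a family of power series, let $\nu_r$ be the sum of $\nu$ over its homogeneous components of order at most $r$, evaluated at $(s,t)$. With $\delta=1/50$ and $y=\nu_{r-1}(D)$, \eqref{system} gives
\begin{align*}
\nu_r(R)&\le(e^\delta-1)e^{\delta}\big(1+\nu_{r-1}(R)\big)e^{y},\\
\nu_r(D)\le\nu_r(H)&\le\big(e^\delta(1+\nu_r(R))-1\big)e^y+e^y-1-y.
\end{align*}
By induction, $\nu_r(R)\le1/30$ and $\nu_r(D)\le1/10$ for all $r$. So the homogeneous expansions converge locally uniformly in the open polydisc, and the bound on $D$ is the claimed inequality.
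\end{proof}

\textbf{Remark.} Part (a) shows that the factorial moments $FM(\mathbf a,i,r,s)$ of \cite{thiel} are polynomials, as conjectured there.

\begin{lemma}\label{variances}
The formulas \eqref{var} hold. For $k\ge2$,
\[
\sigma_U^2\asymp N^2k_-+Nk^2,\qquad\sigma_V^2\asymp N^2k_++Nk^2.
\]
In particular $\min(\sigma_U^2,\sigma_V^2)\asymp N^2\kappa$ and $\sigma_U\sigma_V\asymp N^2\sqrt{k\kappa}$.
\end{lemma}

\begin{proof}
The variance of $V$ has degree at most $3$ and vanishes on sets of at most two tokens. So it is the sum of its values on all triples of tokens. These values are $1/3$ for the pattern $\{1,2,3\}$, $2/3$ for $\{1,1,2\}$, and $0$ otherwise. This gives $\sigma_V^2$, and $\sigma_U^2=4\sigma^2-\sigma_V^2$.

Thus $\sigma_V^2$ is comparable to the number of triples whose greatest letter occurs once. Such a triple contains a large token or two small ones, which gives the upper bound. There are at least $k_+\binom M2+M\binom{k_-}2$ such triples, which gives the lower bound if $M\ge\max(2,N/10)$. Otherwise $e_3\ge cN^3$. Finally, $\sigma_U^2$ is the expression for $\sigma_V^2$ with the alphabet reversed, plus $e_2\le Nk$.
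\end{proof}

Put $\alpha=(s+t)/2$ and $\beta=(t-s)/2$, so that $s(\inv-\mu)+t(\maj-\mu)=\alpha U+\beta V$. Put also
\[
\zeta=(\sigma_U\alpha,\sigma_V\beta),\qquad\omega=N(|\alpha|+|\beta|)\le C|\zeta|/\sqrt\kappa,\qquad P(\zeta)=-\tfrac16\E(\alpha U+\beta V)^3.
\]
Let $\cB$ be the real box $|s|,|t|\le c_0/N$, for a sufficiently small absolute constant $c_0$.

\begin{lemma}\label{box}
Let $k\ge2$. On $\cB$ we have $|P(\zeta)|\le C\omega|\zeta|^2$ and
\[
\log\E\,e^{\ii(\alpha U+\beta V)}=-\tfrac12|\zeta|^2+\ii P(\zeta)+O(\omega^2|\zeta|^2).
\]
\end{lemma}

\begin{proof}
Work first in the polydisc of Lemma \ref{poly}, and split $\Psi(X)=\sum_J\hat\Psi(J)$ by the number of rare tokens in $J$. Since $\binom{N-2}{j-1}\le 2^j\binom Nj/N$, the sets with at least two rare tokens contribute $O(k^2/N)$. The other sets contribute $\sum_{x\text{ rare}}\Psi(X_0\cup x)$, where $X_0$ consists of the tokens with letter $m$.

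Let $\psi$ be the cumulant generating function of the uniform distribution on $\{0,\dots,M\}$. For small $x$ we have $\inv=\maj$ on $X_0\cup x$, so $\Psi(X_0\cup x)=\psi(s+t)$. For large $x$ we have $\maj=M+1-\inv$ unless $x$ is last, so $\Psi(X_0\cup x)=\psi(s-t)+(M+1)t+O(1/M)$. As $k/M\le2k^2/N$,
\[
\Psi(X)=k_-\psi(2\alpha)+k_+\psi(-2\beta)+k_+(M+1)t+O(k^2/N).
\]
Apply Cauchy's estimates to $\psi$ and to the analytic error term. The homogeneous part of order $r\ge2$ of $\Psi(X)$ is at most
\[
C^r\Big(k_-|N\alpha|^r+k_+|N\beta|^r+\frac{k^2}{N}\omega^r\Big)\le C^r\omega^{r-2}|\zeta|^2
\]
in modulus, by Lemma \ref{variances}. Now sum over $r\ge4$.
\end{proof}

Let $y=y_1\cdots y_k$ be the subword of rare tokens, and let $g_j$ be the number of letters $m$ before $y_j$. Then
\begin{equation}\label{inv}
\inv=\inv(y)+\sum_{y_j\text{ small}}g_j+\sum_{y_j\text{ large}}(M-g_j).
\end{equation}
For any two letters we can write
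\begin{equation}\label{descent}
[x>x']=[x>m]+[x'<m]-\chi(x,x'),
\end{equation}
where $\chi\in\{0,1\}$ vanishes unless both letters are rare. For two letters on the same side of $m$ we have $\chi(x,x')=[x\le x']$. We call an adjacent pair with $\chi=1$ a \emph{collision}.

\begin{proof}[Proof of Theorem \ref{clt}]
For (a), take $s,t=O(1/\sigma)$ in Lemma \ref{box}. Then $|\zeta|=O(1)$ and $\omega=O(k^{-1/2})$, so L\'evy's continuity theorem applies. For sufficiency in (b), fix $\zeta$ and use $\omega=O(\kappa^{-1/2})$.

For necessity, \eqref{descent} gives $\maj\le\sum_jg_j+k^2$. With \eqref{inv} and $e_2\ge kM$, this gives $U\le k_-M+2k^2$ and $V\le k_+M+k^2$. By Lemma \ref{variances},
\begin{equation}\label{support}
\text{one of the variables }U/\sigma_U,\ V/\sigma_V\text{ never exceeds }C\sqrt\kappa .
\end{equation}
So there is no standard normal limit along a subsequence on which $\kappa$ is bounded.
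\end{proof}

The box $\cB$ contains a disc $|\zeta|\le c\sqrt\kappa$. By Lemma \ref{box}, for $c_0$ small, on $\cB$ we have
\[
\E\,e^{\ii(\alpha U+\beta V)}=e^{-|\zeta|^2/2}\big(1+\ii P(\zeta)\big)+O\big(\kappa^{-1}(1+|\zeta|^6)e^{-|\zeta|^2/4}\big).
\]
Since $ds\,dt=2\,d\zeta/(\sigma_U\sigma_V)$, integration gives
\begin{equation}\label{major}
\frac1{4\pi^2}\int_{\cB}\Phi(s,t)e^{-\ii(su+tv)}\,ds\,dt=\frac{e^{-|z|^2/2}+\Gamma(z)+O(1/\kappa)}{\pi\sigma_U\sigma_V},
\end{equation}
where
\[
\Gamma(z)=\frac{\ii}{2\pi}\int_{\mathbb R^2}P(\zeta)e^{-|\zeta|^2/2-\ii\zeta\cdot z}\,d\zeta=O(\kappa^{-1/2})
\]
is the first Edgeworth correction.

\medskip
It remains to treat $\cB^c=[-\pi,\pi]^2\setminus\cB$. When there are many rare tokens, a pointwise bound is enough.

\begin{lemma}\label{dense}
If $k\ge N^{0.6}$, then $|\Phi|\le C\exp(-cN^{0.02})$ on $\cB^c$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Choose a letter with at most $N/2$ tokens on either side of it, and \emph{mark} the tokens on its more populous side. Their number $b$ lies in $[k/2,N/2]$. Put $t_0=N^{0.01}/(k\sqrt N)$.

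\emph{Case $|t|\ge t_0$.} We have $\sum_{i=0}^{N-6}\|t(i+3)\|^2\ge cN\min(1,N^2t^2)$. Choose a residue class of $i$ modulo $6$ that carries at least a sixth of this sum, and for $i$ in this class consider the window of positions $i+1,\dots,i+6$. Condition on everything except the order of the four middle tokens in each window. The windows then contribute independently to $(\inv,\maj)$.

Suppose a window holds unmarked tokens $x_1\le\dots\le x_4$ and marked tokens $x'_1\le x'_2$, with ties broken in a fixed way. Call it \emph{active} if $x_1$ is first and $x_4$ is last. Given its set of tokens, this has probability $1/30$, independently of the other windows. The arrangements
\[
x_1x'_1x_2x_3x'_2x_4\qquad\text{and}\qquad x_1x_2x'_1x'_2x_3x_4
\]
have equal inversion numbers, and their major indices differ by $i+3$. So an active window contributes a factor of modulus at most $1-c\|t(i+3)\|^2$.

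The marked positions are distributed as independent marks of probability $b/N$, conditioned on an event of probability at least $1/(N+1)$. With independent marks, each window has exactly two marks with probability at least $c(k/N)^2$. Hence
\[
|\Phi|\le(N+1)\exp\Big(-c\frac{k^2}{N}\min(1,N^2t^2)\Big)\le(N+1)\exp(-cN^{0.02}).
\]

\emph{Case $|t|<t_0$.} Now $|s|>c_0/N$. Cut the positions into $\lfloor N^{1/6}\rfloor$ windows of nearly equal length. Condition on the two end tokens of each window and on the set of tokens in its interior, which has length $\ell\asymp N^{5/6}$. Except with probability $\exp(-cN^{0.4})$, every interior has at most $2k\ell/N$ rare tokens, at least $ck\ell/N$ marked tokens, and at least $ck\ell/N$ unmarked ones.

Let $I$ and $Y$ be the contributions of such a window to $\inv$ and $\maj$. By \eqref{mah},
\[
|\E\,e^{\ii sI}|\le\exp(-ck\ell^3/N^3)\le\exp(-cN^{0.1}).
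\]
By \eqref{descent}, $Y$ is a constant, plus the sum of the positions of the rare tokens, minus $\sum_ii\chi_i$, plus boundary terms of size $O(N)$. Here $\chi_i$ indicates a collision at the interior positions $i,i+1$. The sum of positions has variance at most $2\ell^3k/N$. Let $p=\E\chi_i\le4(k/N)^2$. Counting quadruples of distinct tokens gives $\E\chi_i\chi_j\le(1+C/\ell)p^2$ for $|i-j|\ge2$. So $\Var\sum_ii\chi_i\le CN^2\ell p$, and
\[
t^2\Var Y\le Ct_0^2\big(\ell^3k/N+k^2\ell+N^2\big)\le CN^{-0.08}.
\]
Therefore $|\E\,e^{\ii(sI+tY)}|\le|\E\,e^{\ii sI}|+|t|\sqrt{\Var Y}\le1/2$. Multiply over the windows.
\end{proof}

When there are few rare tokens we shall move them, or short blocks containing them, through the rest of the word. Consider $n$ objects in uniformly random order, of which all but at most $k$ are called \emph{blank}. Let $\Theta$ be a real function of the order. Suppose that moving an object $o$ past its right neighbour $o'$ always changes $\Theta$ by $f(o,o')$. Suppose also that $|f|\le h$, and that $f(o,o')=\theta(o)$ whenever $o'$ is blank.

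\begin{lemma}\label{tag}
If $2K$ of the objects satisfy $\|\theta(o)\|\ge\delta>0$, then
\[
|\E\,e^{\ii\Theta}|\le C_K\Big(\frac{1+kh}{n\delta}\Big)^K,
\]
where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Fix the order $u_1,u_2,\dots$ of the other objects. The $2K$ objects can be inserted in $n(n-1)\cdots(n-2K+1)$ ways. An insertion is given by their order $o_1,\dots,o_{2K}$ and by slots $j_1\le\dots\le j_{2K}$. For a fixed order, $\Theta$ is a constant plus $\sum_lF_l(j_l)$, where $F_l(j)=\sum_{i\le j}f(o_l,u_i)$.

Fix also $j_2,j_4,\dots,j_{2K}$, in at most $n^K$ ways. The sum of $e^{\ii\Theta}$ over the remaining slots factors into $K$ sums of $e^{\ii F_l(j)}$ over intervals. The sequence $e^{\ii(F_l(j)-j\theta(o_l))}$ has total variation at most $2kh$. By partial summation, each of the $K$ sums is $O((1+kh)/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cjz}]
By \cite[Lemma 4.2]{canfield} there is an absolute constant $\tau>0$ such that
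\[
\Big|\Pr(\inv=u)-\frac{e^{-(u-\mu)^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}\Big|\le\int_{\tau/N}^\pi|\Phi(s,0)|\,ds+\frac{C}{\sigma k}.
\]
Let $k\ge8$. Apply Lemma \ref{tag} to the tokens, with the letters $m$ blank, $\Theta=s\,\inv$ and $K=4$. The geometric mean of this bound and \eqref{mah} gives
\[
|\Phi(s,0)|\le Ce^{-ck}\big((Ns)^{-2}+k^2/N^2\big)\qquad(\tau/N\le s\le\pi).
\]
So the integral is at most $Ck^2e^{-ck}/N\le C/(\sigma k)$.

If $1\le k<8$, insert one rare token into a fixed arrangement of the others. The slots form $k$ intervals, and $\inv$ is strictly monotone on each. So $\Pr(\inv=u)\le k/N\le C/\sigma$, which is all that is claimed in this case.
\end{proof}

In particular, every multiset satisfies
\begin{equation}\label{anti}
\max_u\Pr(\inv=u)\le\frac{C}{1+\sigma}.
\end{equation}

\medskip
From here to the end of Lemma \ref{line}, assume that $k<N^{0.6}$ and that $\kappa$ exceeds a large absolute constant. Then $k$ and $N$ are large too. If $k_->k_+$, put $\eta=1$ and call the small tokens \emph{major}. Otherwise put $\eta=-1$ and call the large tokens major. The other $k_0$ rare tokens are \emph{minor}.

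Cut $w$ after each letter $m$. This produces $M$ \emph{tiles} and a possibly empty \emph{tail} of rare tokens. Let $\cT$ record the set of tiles and the tail. Given $\cT$, the tiles are in uniformly random order. Moving a tile $T$ past its right neighbour $T'$ changes $\inv$ and $\maj$ by
\[
\sum_{x\in T,\ x'\in T'}\operatorname{sgn}(x'-x)\qquad\text{and}\qquad\des(mT)\,|T'|-\des(mT')\,|T|,
\]
where $\des$ counts descents. So $\Theta=s\,\inv+t\,\maj$ has the form considered in Lemma \ref{tag}, the blank tiles being those that consist of $m$ alone. We distinguish three classes of tiles.
\[
\begin{array}{llcl}
\text{class}&\text{form}&\text{number}&\theta(T)\\\hline
\text{major single}&xm,\ x\text{ major}&n_1&\theta_1=t+\eta s\\
\text{minor single}&xm,\ x\text{ minor}&n_2&\theta_2=t-\eta s\\
\text{double}&xx'm,\ x\le x'\text{ both major}&n_3&\theta_3=t+2\eta s
\end{array}
\]
Let $n_4$ count all tiles that are neither blank nor major singles. Call $\cT$ \emph{regular} if the tiles and the tail have length at most $15$, if $n_1\ge k/4$, and if $n_2\ge k_0/2$ in case $k_0\ge400$.

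Let $\gamma_0,\dots,\gamma_k$ be the \emph{gaps}, the numbers of letters $m$ before, between and after the letters of $y$. They form a uniform weak composition of $M$, independent of $y$. Any $h$ given gaps vanish with probability $\binom{N-h}{k-h}/\binom Nk\le(k/N)^h$. Hence the indicators $[\gamma_j=0]$ are distributed as the first $k+1$ entries of a random arrangement of $k$ ones and $M$ zeros.

\begin{lemma}\label{counts}
\textup{(a)} $\cT$ is regular except with probability $O(N^{-5})$.

\textup{(b)} We have $\E\,e^{-n_3}\le Ce^{-ck^2/N}$, and $\E\,n_4^h\le C_h\kappa^h$ for each fixed integer $h\ge1$. These bounds remain true if we condition on the position in $y$ of one given token and on the vanishing of at most two given gaps.
\end{lemma}

\begin{proof}
(a) There are $15$ consecutive rare tokens with probability at most $N(k/N)^{15}\le N^{-5}$. Given $y$, a set of $j\ge100$ rare tokens borders at most $2j$ gaps. If half of these tokens fail to form singles, then at least $j/4$ of those gaps vanish. This has probability at most $4^j(k/N)^{j/4}\le N^{-5}$. Apply this to the major tokens and to the minor tokens.

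(b) For $i=1,\dots,\lfloor k/12\rfloor$ in turn, reveal $y_{3i-1}$ and $y_{3i}$, and which of $\gamma_{3i-2},\gamma_{3i-1},\gamma_{3i}$ vanish. Given the past, the two tokens are major and weakly increasing with probability at least $c$. Independently, only the middle gap vanishes with probability at least $ck/N$. These two events produce a double, so $\E\,e^{-n_3}\le(1-ck/N)^{\lfloor k/12\rfloor}$.

Next, $n_4$ is at most $k_0$ plus the number of vanishing gaps. The $h$-th factorial moment of that number is at most $((k+1)k/N)^h$. Under the conditioning, omit the boundedly many indices involved and argue in the same way.
\end{proof}

Write $\phi(s,t)=\E(e^{\ii\Theta}\mid\cT)$ and $\xi=|s|+|t|$. For regular $\cT$ we have $|f|\le C\xi$. If we cut the $M$ places of the tiles into windows and condition on the set of tiles in each, the windows contribute independently to $\Theta$.

\begin{lemma}\label{windows}
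Let $\cT$ be regular.

\textup{(a)} If $\xi\le N^{-0.95}$, then for $j=1,2,3$,
\[
|\phi|\le C\exp\big(-cn_j\min(1,N^2\theta_j^2)\big)+CN^{-15}.
\]

\textup{(b)} If $n_2\ge200$ and $\|\theta_3\|\ge1$, then $|\phi|\le Ck^{-7}$.
\end{lemma}

\begin{proof}
(a) Use $300$ windows of nearly equal length. Except with probability $Ce^{-cn_j}$, each holds at least $n_j/600$ tiles of class $j$. Up to a constant, the contribution of one window is $\theta_jI+\Theta'+\Theta''$, where:
\begin{itemize}
\item $I$ counts the pairs in which a tile of class $j$ comes after a tile not of that class;
\item $\Theta'$ depends only on the relative order of the tiles not of class $j$;
\item $\Theta''$ is a linear combination, with coefficients $O(\xi)$, of the order indicators of pairs of non-blank tiles.
\end{itemize}
Here $I$ is an inversion number on two letters, independent of $\Theta'$. The order indicators of disjoint pairs are independent, so $\Var\Theta''\le Ck^3\xi^2\le CN^{-0.1}$. By \eqref{mah}, the window contributes a factor of modulus at most
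\[
\exp\big(-cn_j\min(1,N^2\theta_j^2)\big)+CN^{-0.05}.
\]
Multiply the $300$ factors.

(b) Use $\lfloor\sqrt k\rfloor$ windows of nearly equal length $\ell\asymp N/\sqrt k$. The probability that $200$ given minor singles occupy at most $111$ windows is $O(k^{(111-200)/2})$. So, except with probability $O(k^{-7})$, at least $112$ windows hold both a minor single and at least $c\sqrt k$ major singles.

In such a window, let $T$ be a minor single and let $u_1,\dots,u_{\ell-1}$ be the other tiles in their random order. Average over the slot of $T$ and apply the Cauchy--Schwarz inequality. The squared modulus of the window's factor is at most
\[
\frac1\ell+\frac2{\ell^2}\sum_{j<j'}\Big|\E\exp\Big(\ii\sum_{j<l\le j'}f(T,u_l)\Big)\Big|.
\]
Now $f(T,u)$ equals $\theta_2$ for blank $u$, and equals $-3\eta s=\theta_2-\theta_3$ for a major single $u$. Condition on the places of all other tiles. The inner sum is then a constant minus $\theta_3H$, where $H$ is the hypergeometric number of major singles among $u_{j+1},\dots,u_{j'}$.

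Suppose $k^{-1/8}\le(j'-j)/\ell\le1-k^{-1/8}$. As $k=o(\ell k^{-1/8})$, we have $\Var H\ge ck^{3/8}$, so the expectation is at most $\exp(-ck^{3/8})$ in modulus. The remaining pairs $j,j'$ form a proportion $O(k^{-1/8})$. Each of the $112$ windows thus contributes $O(k^{-1/16})$.
\end{proof}

Put $n_*=\max(n_2,n_3)$. Call a regular $\cT$ \emph{rich} if $n_*\ge200$, and \emph{poor} otherwise.

\begin{lemma}\label{rich}
If $\cT$ is regular, then $\int_{\cB}|\phi|\le CN^{-2}k^{-1/2}$. If $\cT$ is rich, then $\int_{\cB^c}|\phi|\le CN^{-2}k^{-1/2}n_*^{-2}$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{windows}(a) with $j=1$. For the second, take $j\in\{2,3\}$ with $n_j=n_*$, and put $\delta=\max(\|\theta_1\|,\|\theta_j\|)$. Lemma \ref{tag} gives
\begin{equation}\label{decay}
|\phi|\le C\Big(\frac{1+k\xi}{N\delta}\Big)^{100}.
\end{equation}
Let $\xi'=\|s-\pi\|+\|t-\pi\|$. Then $\delta\ge c\xi$, except when $j=2$ and $\xi'\le1/10$, in which case $\delta\ge c\xi'$.

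In the exceptional region $\|\theta_3\|\ge1$. Use Lemma \ref{windows}(b) where $\xi'\le k^2/N$, and \eqref{decay} elsewhere. The integral over this region is at most $CN^{-2}k^{-3}$.

Outside the exceptional region, if $\xi>N^{-0.95}$, then \eqref{decay} gives $|\phi|\le CN^{-5}$.

Finally let $(s,t)\in\cB^c$ and $\xi\le N^{-0.95}$. We have three bounds. The first is \eqref{decay}, in which $k\xi\le1$. The second is Lemma \ref{windows}(a) for the major singles. The third is $|\phi|\le Ce^{-cn_*}+CN^{-15}$, which follows from Lemma \ref{windows}(a) because $\delta\ge c/N$ and $n_1,n_j\ge n_*/4$. Their geometric mean gives
\[
|\phi|\le Ce^{-cn_*}(1+N\xi)^{-33}\exp\big(-ck\min(1,N^2\theta_1^2)\big)+CN^{-5}.
\]
Integrating in the variables $s$ and $\theta_1$ gives $Ce^{-cn_*}N^{-2}k^{-1/2}+CN^{-5}$. Since $n_*\le k<N^{0.6}$, all three contributions are within the stated bound.
\end{proof}

A poor $\cT$ is unlikely, but its conditional distribution may be very concentrated, so we estimate its point probabilities directly. If $k_0=0$, let $\cZ$ be the event that no tile contains a collision. If $k_0>0$, let $\cZ$ be empty. Abbreviate the event $\{\inv=u,\ \maj=v\}$ to $E_{u,v}$.

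\begin{lemma}\label{poor}
We have $\Pr(\cT\text{ poor})\le Ce^{-c\kappa}$ and
\[
\Pr(E_{u,v},\ \cT\text{ poor})=\Pr(E_{u,v}\cap\cZ)+O(\kappa^{-2}N^{-2}k^{-1/2}).
\]
\end{lemma}

\begin{proof}
If $k_0\ge400$, no $\cT$ is poor. So let $k_0<400$. Then $\kappa\asymp k^2/N\le N^{0.2}$ and $k\ge\sqrt N$. The first claim follows from Lemma \ref{counts}(b). By the same lemma we may assume $n_4\le N^{0.3}$, at the cost of a probability $O(N^{-5})$.

Put $W=\maj-\eta\,\inv$, and fix a regular $\cT$. Condition further on the order of the non-blank tiles and on the places of the $n_4$ tiles that are neither blank nor major singles. This determines $W$, because exchanging a major single with an adjacent blank leaves $W$ unchanged. The $n_4$ tiles cut the places into intervals, and $\inv$ is a constant plus a sum of independent two-letter inversion numbers, one for each interval.

The longest interval has length $\ell\ge cN/(n_4+1)\ge cN^{0.7}$. By the Chernoff bound and a union bound over all intervals of such a length, it holds at least $c\ell k/N$ major singles, except with probability $O(N^{-5})$. It holds at most $k\le\ell/2$ of them. So \eqref{mah} and \eqref{anti} give
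\begin{equation}\label{split}
\Pr(E_{u,v}\mid\cT)\le\frac{C(n_4+1)^{3/2}}{N\sqrt k}\Pr(W=v-\eta u\mid\cT)+CN^{-5}.
\end{equation}

By \eqref{descent}, moving a tile past a blank changes $W$ by twice the number of its minor tokens, minus the number of its collisions. Call the tile \emph{mobile} if this integer is not zero. We claim that if $\cT$ has a mobile tile $T$, then $W$ takes each value with conditional probability $O(1/N)$.

Order the other tiles first. Except with probability $O(N\cdot(N^{0.1}k/N)^7)=O(1/N)$, any $\lceil N^{0.1}\rceil$ consecutive ones include at most six that are not blank. Moving $T$ past $j$ consecutive tiles then changes $W$ by at least $j-C(1+jN^{-0.1})$ in absolute value. So only boundedly many slots for $T$ give the same value of $W$, which proves the claim.

By Lemma \ref{counts}(b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\E\big((n_4+1)^{3/2}[n_3<200]\big)\le C\kappa^{3/2}e^{-c\kappa}.
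\end{equation}
With \eqref{split}, this shows that the poor $\cT$ having a mobile tile contribute only to the error term.

Suppose that $k_0>0$ and that no tile is mobile. Then a given minor token $y_j$ lies in the tail or in a tile with at least three rare tokens. So either two consecutive gaps among $\gamma_{j-2},\dots,\gamma_{j+1}$ vanish, or $j=k$ and $\gamma_k=0$. These cases are events of the kind allowed in Lemma \ref{counts}(b), and their probabilities sum to at most $3(k/N)^2+1/N\le C\kappa/N$. Conditionally on each of them, \eqref{cs} still holds. By \eqref{split} they contribute $O(\kappa^{5/2}e^{-c\kappa}N^{-2}k^{-1/2}+N^{-5})$, again within the error term.

If $k_0=0$, then $\cT$ is poor with no mobile tile exactly when $\cT$ is regular and $\cZ$ occurs.
\end{proof}

\begin{lemma}\label{line}
If $k_0=0$, then $p=\max_{u,v}\Pr(E_{u,v}\cap\cZ)$ satisfies
\[
\frac{c\,e^{-\lambda}}{(1+\sigma')N\sqrt k}\le p\le\frac{C\,e^{-\lambda}}{(1+\sigma')N\sqrt k}+CN^{-5}.
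\]
\end{lemma}

\begin{proof}
Again $k\ge\sqrt N$. Let $\asc(y)$ count the $j$ with $y_j\le y_{j+1}$. Its mean is $\lambda N/k-1$, and a transposition changes it by at most $4$. By the bounded differences inequality for permutations \cite{mcdiarmid}, it lies within $k^{0.6}$ of its mean except with probability $2\exp(-ck^{0.2})\le N^{-5}$. Call such $y$ typical.

Fix a typical $y$ and $b\le15$. Consider the event that $\cZ$ occurs and the tail has length $b$. It says that the last $b$ gaps vanish and that $h=\asc(y)+O(1)$ specified other gaps are positive. Since $k^3/N^2\le1$ and $k^{1.6}/N\le1$, its probability is
\[
\binom{N-b-h}{k-b}\Big/\binom Nk\asymp\Big(\frac kN\Big)^be^{-hk/N}\asymp\Big(\frac kN\Big)^be^{-\lambda}.
\]
Condition on this event and subtract $1$ from each of the $h$ gaps. We see that $\sum_jg_j$ is a translate of the inversion number on two letters with multiplicities $M-h$ and $k-b$. By \eqref{inv}, \eqref{mah} and \eqref{anti}, the conditional standard deviation of $\inv$ is of order $N\sqrt k$, and its point probabilities are $O(1/(N\sqrt k))$.

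By \eqref{inv} and \eqref{descent}, $W$ is a constant minus $\eta\,\inv(y)+Z$. Here $Z$ is the sum of the positions of the collisions, plus $N$ if the last letter is large. On our event, $Z$ is a sum of a subset of $\{N-15,\dots,N\}$. So prescribing $W$ leaves boundedly many values for $\inv(y)$, and by \eqref{anti} each has probability at most $C/(1+\sigma')$. A tail longer than $15$ has probability $O(N^{-5})$. This proves the upper bound.

For the lower bound take $b=0$, so that $Z=0$. With probability at least $1/2$, the word $y$ is typical and $\inv(y)$ is within $2\sigma'$ of its mean. The conditional mean of $\inv$ varies with $y$ by $O(k^2)$, and $k^2\le N\sqrt k$. By Chebyshev's inequality, a part of $\cZ$ of probability at least $ce^{-\lambda}$ is carried by at most $C(1+\sigma')N\sqrt k$ values of $(\inv,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
Let $\kappa$ be large. We claim that
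\begin{equation}\label{final}
\pi\sigma_U\sigma_V\Pr(E_{u,v})=e^{-|z|^2/2}+\Gamma(z)+\pi\sigma_U\sigma_V\Pr(E_{u,v}\cap\cZ)+O(1/\kappa),
\end{equation}
where $\cZ$ is taken to be empty if $k\ge N^{0.6}$. In that case \eqref{final} follows from Fourier inversion, \eqref{major} and Lemma \ref{dense}. Moreover $\lambda\ge N^{0.2}/2$, so $\varepsilon=O(1/\kappa)$.

Let $k<N^{0.6}$. If $k_0\ge\kappa/2$, every regular $\cT$ has $n_*\ge\kappa/4$. Otherwise $k^2/N>\kappa/2$, and Lemma \ref{counts}(b) gives $\Pr(n_3\le c\kappa)\le Ce^{-c\kappa}$. In both cases $\E(n_*^{-2}[\cT\text{ rich}])\le C\kappa^{-2}$. Fourier inversion and Lemma \ref{rich} now give
\[
\Pr(E_{u,v},\ \cT\text{ rich})=\frac1{4\pi^2}\int_{\cB}\E\big(\phi\,[\cT\text{ rich}]\big)e^{-\ii(su+tv)}\,ds\,dt+O(\kappa^{-2}N^{-2}k^{-1/2}).
\]
We may replace $\E(\phi\,[\cT\text{ rich}])$ by $\Phi$ within the same error. This follows from Lemma \ref{counts}(a) and the first statements of Lemmas \ref{rich} and \ref{poor}. Add the contributions of the poor and the irregular $\cT$, and use \eqref{major} and $\sigma_U\sigma_V\asymp N^2\sqrt{k\kappa}$. This proves \eqref{final}.

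If $k_0=0$, then $\sigma_U\sigma_V\asymp(Nk)^{3/2}$. By Lemma \ref{line}, the maximum of the third term in \eqref{final} lies between $c\varepsilon$ and $C\varepsilon+C/\kappa$. As $\Gamma=O(\kappa^{-1/2})$, both bounds on $\Delta$ follow.

Finally, suppose that $\kappa$ is bounded along a subsequence. By \eqref{support} and $\sigma_U,\sigma_V\ge c$, there are lattice points of probability zero with $|z|$ bounded. So $\Delta$ does not tend to $0$. This completes the proof.
\end{proof}

\section{Discussion}
\begin{corollary}
On permutations of $N\ge2$ letters, uniformly in $u$ and $v$,
\[
\Pr(\inv=u,\ \maj=v)=\frac1{2\pi\sigma^2}\bigg(\exp\Big(-\frac{(u-\mu)^2+(v-\mu)^2}{2\sigma^2}\Big)+O\Big(\frac1N\Big)\bigg).
\]
\end{corollary}

Indeed, reversing the alphabet sends $(U,V)$ to $(-U,-V)$, so $\Gamma=0$ in \eqref{final}. Also $\kappa\asymp N$, and the two variances are $2\sigma^2(1\pm\rho)$ with $\rho=O(1/N)$.

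\begin{corollary}
If $M\le(1-\delta)N$ for a fixed $\delta>0$, then $\Delta=O(N^{-1/2})$. This includes the multisets of Thiel's theorem. For $A=\{1^a,2^a\}$ we have $\Delta\asymp N^{-1/2}$.
\end{corollary}

Only the lower bound needs proof. By Lemma \ref{poly}, $\E V^3$ is determined by the multisets with at most four elements. On two letters it vanishes for all of these except $\{1^2,2^2\}$, where $V$ takes the values $0,1,1,-1,1,-2$. Hence
\[
\E V^3=-\binom{a_1}2\binom{a_2}2 .
\]
Now $\Gamma(z)e^{|z|^2/2}$ is a cubic polynomial in which $z_2^3$ has coefficient $\E V^3/(6\sigma_V^3)$. For $a_1=a_2$ this coefficient has order $N^{-1/2}$, and the lower bound follows from \eqref{final}.

If letters occur on both sides of the most frequent one, then $\varepsilon=0$, so the local limit theorem holds exactly when the central limit theorem of Theorem \ref{clt}(b) does. On two letters the situation is different. There $\kappa=\lambda=k^2/N$ and $\sigma'=0$, so $\varepsilon=N\sqrt\kappa\,e^{-\kappa}$, and three distinct thresholds appear.

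\begin{corollary}
Let $d=2$, $k=\min(a_1,a_2)\ge2$ and $N\to\infty$. Each of $\inv$ and $\maj$ is asymptotically normal if and only if $k\to\infty$. The pair $(U/\sigma_U,V/\sigma_V)$ is asymptotically standard normal if and only if $k^2/N\to\infty$. The joint local limit theorem holds if and only if
\[
\frac{k^2}{N}-\log N-\frac12\log\log N\longrightarrow\infty .
\]
\end{corollary}

The last threshold has a simple cause. The words in which no two rare letters are adjacent have probability about $e^{-k^2/N}$, and nearly all of them lie on a single line of the $(\inv,\maj)$-plane. Below the threshold, that line carries too much mass for the normal approximation to hold pointwise.

\end{document}
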